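\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\be}{{\bf 1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Surjective functors between infinite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the finiteness assumptions from the theorem of Etingof and Ostrik
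that a surjective quasi-tensor functor between finite tensor categories maps
projective objects to projective ones. We show that this holds whenever the
target has a nonzero projective object and the functor preserves
Frobenius-Perron dimensions, defined as growth rates. The last condition is
automatic for finite categories, and for tensor functors of finite index on
categories of moderate growth. We also prove versions of the theorem for
sources without projective objects. For braided, and more generally central,
functors we replace the condition on dimensions by the inequality
$\dim\End(X^{\otimes n})<n!$. Finally, we give examples in which our bounds
are attained and the conclusion fails.
\end{abstract}

\maketitle

\section{Introduction}

Etingof and Ostrik proved that a surjective quasi-tensor functor
$F:\cC\to\cD$ between finite tensor categories maps projective objects to
projective ones (\cite{EO}, Theorem 2.5). This is the categorical form of the
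freeness theorems of Nichols-Zoeller \cite{NZ} and Schauenburg \cite{Sch}.
Our goal is to extend their theorem to infinite tensor categories. The
question comes up in several settings:

1. Algebraic groups and supergroups, where it asks when induction from a
subgroup is exact, i.e., when a homogeneous space is affine \cite{CPS}.

2. Infinite dimensional Hopf algebras, where it asks when a Hopf algebra is
injective, or free, as a comodule over a quotient.

3. Tensor categories with no fiber functor, where neither of these
descriptions is available.

Clearly the target must have a nonzero projective object; such tensor
categories are called Frobenius. This is far from enough. In characteristic
zero, every finite tensor category receives a surjective tensor functor from
the semisimple category $\Rep(SL_2)$ (see Section 4). The main point of this
paper is that such a failure always comes with a jump of the Frobenius-Perron
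dimension, which we define in any tensor category by
$$
d_+(X)=\sup_{n\ge1}\,[(X\otimes X^*)^{\otimes n}:\be]^{1/2n}.
$$

Namely, in Section 2 we prove that {\it a surjective quasi-tensor functor
onto a Frobenius category which preserves Frobenius-Perron dimensions maps
projective objects to projective ones} (Theorem \ref{main}). No fiber functor
or amenability is assumed. In fact we prove a statement about all direct
summands of the objects $F(X)$, which needs no assumption on $\cD$. The
hypothesis on dimensions always holds for finite categories, so the theorem
of \cite{EO} is a special case. It also holds for any tensor functor from a
category of moderate growth to a Frobenius category which has a right adjoint.
When $\cD$ is finite, we obtain a necessary and sufficient numerical condition
for $F$ to preserve projectives.

In Section 3 we allow $\cC$ to have no projective objects. The appropriate
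conclusion is then that $F$ is {\it coflat}, i.e., preserves injective
ind-objects. We prove that a surjective tensor functor onto a Frobenius
category is coflat in each of the following cases:

1) $F$ preserves Frobenius-Perron dimensions, and the simple objects of $\cC$
generate a Frobenius tensor subcategory;

2) $F$ preserves Frobenius-Perron dimensions, and $\cD$ is braided (here $\cC$
is arbitrary);

3) $\cC$ is braided, $F$ is central (for example, braided), and for every
$X\in\cC$ there is $n$ with $\dim\End(X^{\otimes n})<n!$; this inequality
holds if $\cC$ has moderate growth.

\noindent
This gives freeness theorems for Hopf algebras which may have exponential
growth and no integrals. We have not been able to decide whether the extra
assumptions in 1) and 2) can be dropped altogether (Question \ref{quest}).

Finally, in Section 4 we show that the numerical bounds of Sections 2 and 3
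cannot be improved.

Let us say how this relates to earlier work. For finite categories, the
strongest known form of the freeness theorem is the exactness of simple
algebras, due to Coulembier, Stroi\'nski and Zorman \cite{CSZ}, and in the
Hopf case to Skryabin \cite{Sk1}. Skryabin \cite{Sk2} showed that an infinite
dimensional Hopf algebra need not be flat over a finite dimensional Hopf
subalgebra, while Masuoka \cite{Ma} proved coflatness over quotients for Hopf
algebras with cocommutative coradical. Shibata and Shimizu \cite{SS},
extending \cite{AC}, showed that if $\cC$ is Frobenius and $F$ has an exact
ind-adjoint, then $\cD$ is Frobenius; our results are converses to this.
Coulembier and Sherman \cite{CS1,CS2} studied affine homogeneous spaces and
the exactness of simple commutative ind-algebras in symmetric categories with
a suitable fiber functor.

The proof of Theorem \ref{main} descends from the projectivity defect argument
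of \cite{EO}. The Frobenius-Perron theorem is replaced in it by a count of
returns to the unit object, as in Kesten's work on random walks \cite{K}. The
growth of the non-projective part of tensor powers was studied for finite
groups in \cite{BS}. Comparing the number of permutations with an exponential
bound, as we do in Section 3, is an idea of Regev \cite{R} and Deligne
\cite{De1}.

\section{Projective objects and Frobenius-Perron dimensions}

\subsection{Definitions and notation}
We work over an algebraically closed field $k$. A {\it tensor category} is a
$k$-linear abelian rigid monoidal category with bilinear tensor product,
objects of finite length, finite dimensional morphism spaces, and
$\End(\be)=k$; see \cite{EGNO}. The tensor product is biexact, $\be$ is
simple, and the Krull-Schmidt theorem holds. The category has {\it moderate
growth} if for every $X$ the length of $X^{\otimes n}$ grows at most
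exponentially.

We denote by $[X:L]$ the multiplicity of a simple object $L$ in $X$, and write
$X\le Y$ if $[X:L]\le[Y:L]$ for all $L$. This relation is compatible with
direct sums and tensor products. The dual $X^*$ comes with morphisms
$X^*\otimes X\to\be$ and $\be\to X\otimes X^*$. For $X\ne0$ they are an
epimorphism and a monomorphism, respectively. We have
\begin{equation}\label{hom}
\dim\Hom(X,Y)=\dim\Hom(Y^*\otimes X,\be)\le[Y^*\otimes X:\be].
\end{equation}

A tensor category is {\it Frobenius} if it has a nonzero projective object.
In this case it has enough projectives, projective and injective objects
coincide, and they are preserved by duality and by tensoring with any object
on either side (see \cite{EO}, Section 2.2, and \cite{SS}, Section 3). In
particular, a projective subquotient of any object is a direct summand of it.

A {\it tensor functor} is an exact $k$-linear monoidal functor; it is
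automatically faithful. As in \cite{EO}, a {\it quasi-tensor functor} is an
exact faithful $k$-linear functor with $F(X\otimes Y)\cong F(X)\otimes F(Y)$
for all $X,Y$; no naturality is required. The functor $F:\cC\to\cD$ is
{\it surjective} if every object of $\cD$ is a subquotient of some $F(X)$.

\subsection{Frobenius-Perron dimensions}
For an object $X$ of a tensor category, set
$$
\rho(X)=\sup_{n\ge1}\,[X^{\otimes n}:\be]^{1/n},\qquad
d_+(X)=\rho(X\otimes X^*)^{1/2}.
$$
These numbers lie in $[0,\infty]$, are monotone with respect to $\le$, and
are finite in a category of moderate growth. For semisimple categories,
$d_+(X)$ is the norm used in the theory of amenable fusion algebras
\cite{HI}.

\begin{lemma}\label{rho}
{\rm (i)} If $\be\le M$, then $\rho(M\oplus\be)\ge\rho(M)+1$.

{\rm (ii)} Let $X$ be an object of one tensor category, and $N,Z,M$ objects of
another, with $N\le M$ and $Z\le M$. If
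$[X^{\otimes n}:\be]\le[Z\otimes N^{\otimes n}:\be]$ for all $n\ge1$, then
$\rho(X)\le\rho(M)$.

{\rm (iii)} In a tensor category with finitely many simple objects, both
$\rho(X)$ and $d_+(X)$ equal the usual Frobenius-Perron dimension of $X$.
\end{lemma}

\begin{proof}
(i) The numbers $u_n=[M^{\otimes n}:\be]$ are positive and satisfy
$u_{n+j}\ge u_nu_j$, so $u_n^{1/n}\to\rho(M)$ by Fekete's lemma. Thus for
$0<r<\rho(M)$ there is $c>0$ with $u_n\ge cr^n$ for all $n\ge 0$. Then
$[(M\oplus\be)^{\otimes n}:\be]=\sum_j\binom nju_j\ge c(r+1)^n$.

(ii) For all $n,j\ge1$ we have
$$
[X^{\otimes n}:\be]^j\le[X^{\otimes nj}:\be]\le[M^{\otimes(nj+1)}:\be]
\le\rho(M)^{nj+1}.
$$
Take roots of order $nj$ and let $j\to\infty$.

(iii) Let $X\ne0$ have Frobenius-Perron dimension $d$. The matrix of
multiplication by $X$ in the Grothendieck ring has strictly positive left and
right eigenvectors with eigenvalue $d$ (\cite{EGNO}, Propositions 3.3.6 and
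4.5.4). Hence it is a direct sum of irreducible nonnegative matrices, each
with spectral radius $d$. The block containing $\be$ gives $\rho(X)=d$. The
same argument gives $\rho(X\otimes X^*)=d^2$.
\end{proof}

\begin{definition}\label{pres}
A quasi-tensor functor $F:\cC\to\cD$ {\it preserves Frobenius-Perron
dimensions} if every object of $\cC$ is a direct summand of an object $Y$ such
that
\begin{equation}\label{tight}
\rho(F(Y\otimes Y^*))=\rho(Y\otimes Y^*)<\infty.
\end{equation}
\end{definition}

For a tensor functor, (\ref{tight}) just says that $d_+(F(Y))=d_+(Y)<\infty$,
and the inequality $\rho(F(X))\ge\rho(X)$ holds for all $X$. Note that we
require (\ref{tight}) only for a cofinal family of objects, and that it
depends only on the composition factors of $Y$.

All Hopf algebras in this paper have bijective antipode. We say that a Hopf
algebra satisfies {\it Kesten's condition} if $d_+(Y)=\dim Y$ for all its
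finite dimensional comodules $Y$. This holds if the coradical is finite
dimensional, by Lemma \ref{rho} (iii), since the Frobenius-Perron dimension is
the only positive character of the Grothendieck ring. For compact quantum
groups it is a standard form of coamenability.

\begin{proposition}\label{auto}
The following functors preserve Frobenius-Perron dimensions.

{\rm (i)} Quasi-tensor functors between tensor categories with finitely many
simple objects.

{\rm (ii)} The functor between categories of finite dimensional comodules
induced by a Hopf algebra map $H\to K$, where $H$ satisfies Kesten's
condition.

{\rm (iii)} Tensor functors $F:\cC\to\cD$ with a right adjoint $G:\cD\to\cC$,
where $\cC$ has moderate growth and $\cD$ is Frobenius.
\end{proposition}

\begin{proof}
(i) follows from Lemma \ref{rho} (iii) and the uniqueness of the positive
character. (ii) follows from $d_+(Y)\le d_+(F(Y))\le\dim Y$.

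(iii) Let $Q$ be the injective hull of $\be$ in $\cD$, and $Z=G(Q)^*$. By
(\ref{hom}),
$$
[F(X)^{\otimes n}:\be]=\dim\Hom(F(X^{\otimes n}),Q)
=\dim\Hom(X^{\otimes n},G(Q))\le[Z\otimes X^{\otimes n}:\be].
$$
So $\rho(F(X))\le\rho(X)$ whenever $Z\le X$, by Lemma \ref{rho} (ii). This
applies to $X=Y\otimes Y^*$ for any $Y$ having $Z\oplus\be$ as a direct
summand.
\end{proof}

\subsection{Surjective quasi-tensor functors}
Let $F:\cC\to\cD$ be a quasi-tensor functor. An {\it $F$-ideal} is a class of
objects of $\cD$ closed under isomorphisms, finite direct sums, direct
summands, and tensoring on either side with the objects $F(X)$. For example,
the projective objects form an $F$-ideal. The main result of this section is
the following.

\begin{theorem}\label{main}
Let $F:\cC\to\cD$ be a surjective quasi-tensor functor which preserves
Frobenius-Perron dimensions. Let $\cI$ be an $F$-ideal containing a nonzero
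direct summand of some $F(X)$. Then $F(P)\in\cI$ for every projective object
$P\in\cC$.

In particular, if $\cD$ is Frobenius, then $F$ maps projective objects to
projective ones.
\end{theorem}

The second statement follows from the first, since a projective object of
$\cD$ is a subquotient, and hence a direct summand, of some $F(X)$. The first
statement is proved in the next subsection. Combining the theorem with
Proposition \ref{auto} (iii), we get a result in which dimensions are not
mentioned.

\begin{corollary}\label{index}
Let $F:\cC\to\cD$ be a surjective tensor functor between Frobenius tensor
categories, with $\cC$ of moderate growth. If $F$ has finite index, i.e., has
a right adjoint $\cD\to\cC$, then it maps projective objects to projective
ones.
\end{corollary}

\begin{remark}
The first statement of Theorem \ref{main} has content even if $\cD$ has no
nonzero projectives. For instance, let $\cC$ be semisimple and $F$ a tensor
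functor as in the theorem. Then for every nonzero direct summand $W$ of an
object $F(X)$, the unit object is a direct summand of
$F(Y)\otimes W\otimes F(Y')$ for some $Y,Y'\in\cC$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{key}
Let $F:\cC\to\cD$ be a quasi-tensor functor, and $\cI$ an $F$-ideal. Suppose
that $F(P)\notin\cI$ for some projective $P\in\cC$. Then there is $Z\in\cD$
with the following property: whenever $F(X)\cong N\oplus Q$ with $Q\in\cI$, we
have
$$
[X^{\otimes n}:\be]\le[Z\otimes N^{\otimes n}:\be]\qquad\text{for all }n\ge1.
$$
\end{lemma}

\begin{proof}
Let $P_0$ be the projective cover of $\be$ in $\cC$. Since $P$ is a direct
summand of $P\otimes P_0$, we have $F(P_0)\notin\cI$. Choose an indecomposable
direct summand $U\notin\cI$ of $F(P_0)$, and set $Z=U^*\otimes F(P_0)$.

The object $P_0\otimes X^{\otimes n}$ is projective, and the multiplicity of
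$P_0$ as a direct summand in it is
$$
m=\dim\Hom(P_0\otimes X^{\otimes n},\be)=\dim\Hom(P_0,(X^{\otimes n})^*)
=[X^{\otimes n}:\be].
$$
So $U^{\oplus m}$ is a direct summand of $F(P_0)\otimes(N\oplus Q)^{\otimes n}$.
When this product is expanded, every term except $F(P_0)\otimes N^{\otimes n}$
is a direct summand of an object
$F(P_0)\otimes F(X)^{\otimes a}\otimes Q\otimes F(X)^{\otimes b}$, and thus
lies in $\cI$. By the Krull-Schmidt theorem, $U^{\oplus m}$ is a direct summand
of $F(P_0)\otimes N^{\otimes n}$. It remains to tensor with $U^*$ on the left
and use $\be\le U^*\otimes U$.
\end{proof}

Now we prove the theorem. Assume that $F(P)\notin\cI$, and let $Z$ be given by
Lemma \ref{key}. Let $W\in\cI$ be a nonzero direct summand of $F(X_0)$. By
surjectivity there is $X_1\in\cC$ with
$W^*\otimes(Z\oplus\be\oplus\be)\le F(X_1)$. Then $Q=W\otimes F(X_1)$ lies in
$\cI$, is a direct summand of $F(X_0\otimes X_1)$, and satisfies
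$Z\oplus\be\oplus\be\le Q$.

Choose $Y$ satisfying (\ref{tight}) and having $(X_0\otimes X_1)\oplus\be$ as
a direct summand, and put $X=Y\otimes Y^*$. Then $X_0\otimes X_1$ is a direct
summand of $X$, so $F(X)\cong N\oplus Q$ for some $N$. Put
$M=N\oplus Z\oplus\be$. Lemmas \ref{key} and \ref{rho} (ii) give
$\rho(X)\le\rho(M)$. On the other hand, $M\oplus\be\le F(X)$, so by Lemma
\ref{rho} (i)
$$
\rho(F(X))\ge\rho(M)+1\ge\rho(X)+1.
$$
This contradicts (\ref{tight}), and Theorem \ref{main} follows.

\subsection{The case of a finite target}
For an object $V$ of a finite tensor category, write $V\cong N\oplus Q$, where
$Q$ is projective and $N$ has no nonzero projective summands. The number
$p(V)=d_+(N)$ is the projectivity defect of \cite{EO}. It satisfies
$p(V^*)=p(V)$ and $p(V\otimes V')\le p(V)p(V')$.

\begin{proposition}\label{defect}
Let $F$ be a tensor functor from a Frobenius tensor category $\cC$ to a finite
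tensor category. Then $F$ maps projective objects to projective ones if and
only if $p(F(X))<d_+(X)$ for at least one $X\in\cC$.
\end{proposition}

\begin{proof}
If $F$ preserves projectives, any nonzero projective $X$ satisfies the
inequality. Otherwise, Lemma \ref{key} applied to the ideal of projective
objects gives $[X^{\otimes n}:\be]\le d_+(Z)\,p(F(X))^n$ for all $X$ and $n$.
The left hand side is supermultiplicative in $n$, so $\rho(X)\le p(F(X))$.
Applying this to $X\otimes X^*$, we get $d_+(X)\le p(F(X))$ for all $X$.
\end{proof}

\section{Coflat functors}

In this section $F:\cC\to\cD$ is a tensor functor, $\cD$ is Frobenius, and
$\cC$ need not have nonzero projective objects. We identify $F(X\otimes Y)$
with $F(X)\otimes F(Y)$, and $F(\be)$ with $\be$.

\subsection{Definition and basic properties}
The ind-completion $\Ind\cC$ is the category of all comodules over a
coalgebra. In it, injective objects of $\cC$ remain injective, projective
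objects of $\cC$ remain projective, and directed unions of injective objects
are injective. The same holds for $\cD$. The functor $F$ extends to
$\Ind\cC\to\Ind\cD$, and the extension has a right adjoint $F_*$.

\begin{definition}
The functor $F$ is {\it coflat} if it maps injective objects of $\Ind\cC$ to
injective objects of $\Ind\cD$.
\end{definition}

Call a morphism in $\cD$ {\it stably zero} if it factors through a projective
object. Such morphisms are closed under sums, under duality, and under
composition and tensor product with arbitrary morphisms.

\begin{proposition}\label{crit}
The functor $F$ is coflat if and only if $F(f)$ is stably zero for some
nonzero morphism $f$ in $\cC$. In this case $F$ maps projective objects to
projective ones, and $F_*$ is exact. If in addition $F$ is surjective, then
$F_*$ is faithful.
\end{proposition}

\begin{proof}
Let $F$ be coflat, and let $I$ be the injective hull of $\be$ in $\Ind\cC$.
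The morphism $\be\to F(I)$ extends to the injective hull $Q\in\cD$ of $\be$.
The image of $Q$ lies in $F(Y)$ for some $Y\subset I$ of finite length
containing $\be$. So we can take $f$ to be the inclusion $\be\to Y$.

Conversely, let $f:U\to V$ be nonzero, with $F(f)$ stably zero. It corresponds
to a monomorphism $\eta:\be\to Y=V\otimes U^*$, and $F(\eta)$ factors through
a projective $Q\in\cD$. If $I\in\Ind\cC$ is injective, then
$\eta\otimes\id_I$ splits, so $F(I)$ is a direct summand of $Q\otimes F(I)$.
The latter is a directed union of injective objects of $\cD$, hence is
injective. Thus $F$ is coflat. It preserves projectives, since they are
injective.

Next, let $M\to M'$ be an epimorphism in $\Ind\cD$, and let
$X\subset F_*(M')$ have finite length. The epimorphism
$\eta^*\otimes\id:Y^*\otimes X\to X$ becomes stably zero under $F$, so the
composition $F(Y^*\otimes X)\to F(X)\to M'$ lifts to $M$. Hence $X$ lies in
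the image of $F_*(M)$, and $F_*$ is exact. Finally, any $M\ne0$ receives a
nonzero morphism from a projective object of $\cD$. If $F$ is surjective, this
object is a direct summand of some $F(X)$, so $F_*(M)\ne0$.
\end{proof}

\subsection{Functors preserving Frobenius-Perron dimensions}
Let $\cC_0\subset\cC$ be the tensor subcategory generated by the simple
objects. It consists of the subquotients of finite direct sums of tensor
products of simple objects. For comodules over a Hopf algebra, it corresponds
to the Hopf coradical of \cite{AC}, i.e., to the subalgebra generated by the
coradical.

\begin{theorem}\label{coflat}
Let $F:\cC\to\cD$ be a surjective tensor functor onto a Frobenius category
which preserves Frobenius-Perron dimensions. Assume that one of the following
holds:

{\rm (a)} the category $\cC_0$ is Frobenius;

{\rm (b)} the category $\cD$ is braided.

\noindent Then $F$ is coflat.
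\end{theorem}

Condition (a) holds if $\cC$ is Frobenius, and also if tensor products of
simple objects of $\cC$ are semisimple. In (b), the category $\cC$ need not be
braided. For example, by Proposition \ref{auto} (i), any surjective tensor
functor from a tensor category with finitely many simple objects to a finite
braided tensor category is coflat.

\begin{question}\label{quest}
Is Theorem \ref{coflat} true without conditions (a) and (b)?
\end{question}

\subsection{Proof of Theorem \ref{coflat} (a)}
Assume that $F$ is not coflat. The projective cover of $\be$ in $\cD$ is a
direct summand of some $F(X_0)$, so there is a nonzero, stably zero morphism
$\psi:F(X_0)\to\be$. Let $E\subset X_0$ be a minimal subobject such that
$\psi$ is nonzero on $F(E)$, and let $\eps:E\to L$ be a simple quotient. By
minimality, $\psi$ vanishes on $F(\ker\eps)$. We obtain an epimorphism
$\phi:F(L)\to\be$ such that $\phi\circ F(\eps)$ is stably zero.

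Let $I$ be the injective hull of $\be$ in $\cC_0$, and put $Z=F(I)^*$. Choose
a semisimple object $X_1\in\cC$ with $Z\oplus\be\oplus\be\le F(X_1)$. Then
choose $Y=(L\otimes X_1)\oplus\be\oplus Y'$ satisfying (\ref{tight}). We may
replace $Y'$ by the direct sum of its composition factors, so that
$Y\in\cC_0$. Thus $X=Y\otimes Y^*$ lies in $\cC_0$ and has the form
$(L\otimes X_1)\oplus X'$. Consider the epimorphisms
\begin{align*}
\tilde\eps=(\eps\otimes\id)\oplus\id&:\ \tilde X=(E\otimes X_1)\oplus X'\to X,\\
\tilde\phi=(\phi\otimes\id,\,0)&:\ F(X)\to F(X_1).
\end{align*}
Let $\iota:N\to F(X)$ be the kernel of $\tilde\phi$. The composition
$\tilde\phi\circ F(\tilde\eps)$ factors through a projective object, and the
morphism from that object to $F(X_1)$ lifts to $F(X)$. Hence
$F(\tilde\eps)=\iota h+s$, where $h:F(\tilde X)\to N$ and $s$ is stably zero.
It follows that $F(\tilde\eps^{\otimes n})-\iota^{\otimes n}h^{\otimes n}$ is
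stably zero for all $n$.

We claim that the linear map
$$
\Hom(X^{\otimes n},I)\to\Hom(N^{\otimes n},F(I)),\qquad
f\mapsto F(f)\circ\iota^{\otimes n},
$$
is injective. Indeed, if $f$ is in the kernel, then
$F(f\circ\tilde\eps^{\otimes n})$ is stably zero. By Proposition \ref{crit},
$f\circ\tilde\eps^{\otimes n}=0$, so $f=0$.

Since $X^{\otimes n}\in\cC_0$, the source of this map has dimension
$[X^{\otimes n}:\be]$. So (\ref{hom}) gives
$[X^{\otimes n}:\be]\le[Z\otimes N^{\otimes n}:\be]$. Put
$M=N\oplus Z\oplus\be$. As $F(X)/N\cong F(X_1)$, we have
$M\oplus\be\le F(X)$. By Lemma \ref{rho},
$\rho(F(X))\ge\rho(M)+1\ge\rho(X)+1$, which contradicts (\ref{tight}).

\subsection{Proof of Theorem \ref{coflat} (b)}
Now no injective object of $\cC$ is available to detect the trivial
composition factors of $X^{\otimes n}$. We use the braiding of $\cD$ instead.

\begin{lemma}\label{braid}
Let $\cD$ be braided, and assume that $F$ is not coflat. If $E\in\cC$ and
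$F(E)\cong N\oplus Q$ with $Q$ projective, then $[E:\be]\le d_+(N)$.
\end{lemma}

\begin{proof}
Let $m=[E:\be]>0$. Fix a composition series $0=E_0\subset E_1\subset\dots$ of
$E$, and let $T$ be the set of the $m$ indices $t$ with
$E_t/E_{t-1}\cong\be$. For $t\in T$, let $i_t:E_t\to E$ and
$p_t:E\to E/E_{t-1}$ be the natural morphisms. Then $p_ti_s=0$ for $s<t$, and
$p_ti_t=b_ta_t$, where $a_t:E_t\to\be$ is an epimorphism and
$b_t:\be\to E/E_{t-1}$ is a monomorphism. For a word $v\in T^n$ put
$i_v=i_{v_1}\otimes\dots\otimes i_{v_n}$, and define $p_v,a_v,b_v$ in the same
way. Note that $b_wa_v\ne0$ for any words $v,w$.

The group $S_n$ acts on $T^n$ by $(\sigma v)_{\sigma(j)}=v_j$. For each
$\sigma\in S_n$, fix a braid with underlying permutation $\sigma$. It defines a
natural isomorphism $\beta_\sigma$ from a product of $n$ objects of $\cD$ to
the permuted product, which is the identity when all the objects are $\be$.
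If $w$ is a rearrangement of $v$, then by naturality
\begin{equation}\label{entry}
F(p_w)\,\beta_\sigma\,F(i_v)=F(p_wi_{\sigma v})\,\beta_\sigma=
\begin{cases}F(b_wa_v),&\sigma v=w,\\ 0,&\sigma v\ne w.\end{cases}
\end{equation}
Indeed, in the second case some letter of $\sigma v$ is smaller than the
letter of $w$ in the same place.

Let $\Sigma_n$ be the set of $\tau\in S_n$ for which $\{1,\dots,n\}$ can be
partitioned into at most $m$ subsets with $\tau$ increasing on each. We claim
that the endomorphisms $\beta_\tau$ of $F(E)^{\otimes n}$, $\tau\in\Sigma_n$,
are linearly independent modulo stably zero morphisms.

Suppose that a nontrivial combination
$\sum_{\sigma\in\Sigma_n}c_\sigma\beta_\sigma$ is stably zero. Among the
permutations with nonzero coefficient, choose $\tau$ with the largest number
of inversions. Choose $v\in T^n$ so that $\tau$ is increasing on each level
set of $v$, and put $w=\tau v$. Any $\sigma\ne\tau$ with $\sigma v=w$ has more
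inversions than $\tau$. Indeed, $\sigma$ can be turned into $\tau$ by
repeatedly exchanging its values at an inverted pair within a level set, and
each exchange lowers the number of inversions. So by (\ref{entry}),
$c_\tau F(b_wa_v)$ is stably zero. This contradicts Proposition \ref{crit},
and the claim follows.

An endomorphism of $F(E)^{\otimes n}$ whose component
$N^{\otimes n}\to N^{\otimes n}$ vanishes is stably zero. Using (\ref{hom})
and the braiding, we get
$$
|\Sigma_n|\le\dim\End(N^{\otimes n})\le[(N\otimes N^*)^{\otimes n}:\be]
\le d_+(N)^{2n}.
$$

It remains to estimate $|\Sigma_n|$, which is classical. For a partition
$\lambda$ of $n$ with at most $m$ parts, let $f_\lambda$ be the number of
standard tableaux of shape $\lambda$, and $s_\lambda$ the number of
semistandard ones with entries at most $m$. The Robinson-Schensted-Knuth
correspondence (\cite{St}, Chapter 7 and its Appendix 1) gives
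$$
|\Sigma_n|=\sum f_\lambda^2,\qquad m^n=\sum f_\lambda s_\lambda,\qquad
\sum s_\lambda^2=\binom{n+m^2-1}{n}.
$$
By the Cauchy-Schwarz inequality,
$m^{2n}\le\binom{n+m^2-1}{n}d_+(N)^{2n}$. The binomial coefficient is a
polynomial in $n$, so $m\le d_+(N)$.
\end{proof}

Now assume that $\cD$ is braided and $F$ is not coflat. Choose $X_0\in\cC$
such that $F(X_0)$ has a projective direct summand $Q_0$ with
$\be\oplus\be\le Q_0$. Let $Y$ satisfy (\ref{tight}) and have $X_0\oplus\be$
as a direct summand, and put $X=Y\otimes Y^*$. Write $F(X)\cong N\oplus Q$,
where $Q$ is projective and $N$ has no nonzero projective summands. Then
$\be\oplus\be\le Q$.

In a braided category every object is isomorphic to its double dual, so
$F(X)^*\cong F(X)$. By the Krull-Schmidt theorem, $N^*\cong N$. Applying Lemma
\ref{braid} to $E=X^{\otimes j}$, we obtain
$$
[X^{\otimes j}:\be]\le d_+(N^{\otimes j})=\rho(N^{\otimes2j})^{1/2}\le\rho(N)^j.
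$$
Thus $\rho(X)\le\rho(N)$. By Lemma \ref{rho} (i),
$\rho(F(X))\ge\rho(N\oplus\be)+1\ge\rho(X)+1$, which contradicts
(\ref{tight}). This completes the proof of Theorem \ref{coflat}.

\subsection{Central functors}
Let $\cC$ be braided, with braiding $\sigma$. Recall that $F$ is {\it central}
if it lifts to a braided tensor functor from $\cC$ to the Drinfeld center of
$\cD$; every braided functor is central. A lifting provides isomorphisms
$$
c_{X,W}:F(X)\otimes W\to W\otimes F(X),\qquad X\in\cC,\ W\in\cD,
$$
natural in $W$, with $c_{X,\be}=\id$ and $c_{X,F(X')}=F(\sigma_{X,X'})$. For
such functors we need no assumption on Frobenius-Perron dimensions.

\begin{theorem}\label{central}
Let $F$ be a central functor from a braided tensor category $\cC$ to a
Frobenius tensor category $\cD$. Let $X\in\cC$ be such that the projective
cover of $\be$ in $\cD$ is a subquotient of $F(X)$. If
$\dim\End(X^{\otimes n})<n!$ for some $n\ge1$, then $F$ is coflat.

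In particular, a surjective central functor from a braided tensor category of
moderate growth onto a Frobenius tensor category is coflat.
\end{theorem}

\begin{proof}
Let $q:Q\to\be$ be the projective cover, and write $V=F(X)=N\oplus Q$. Let
$i:Q\to V$ be the inclusion and $p:V\to N$ the projection, so that $pi=0$.
Assume that $F$ is not coflat. We will show that for $n\ge2$ the linear map
$$
\End(X^{\otimes(n-1)})^{\oplus n}\to\End(X^{\otimes n}),\quad
(x_j)\mapsto\sum_{j=1}^n
(\id_{X^{\otimes(j-1)}}\otimes\,\sigma_{X^{\otimes(n-j)},X})(x_j\otimes\id_X),
$$
is injective. This gives $\dim\End(X^{\otimes n})\ge n!$ for all $n$, contrary
to the assumption.

Let $(x_j)$ be in the kernel. For $W\in\cD$ put
$$
t_j(W)=(\id_{V^{\otimes(j-1)}}\otimes\,c_{X^{\otimes(n-j)},W})(F(x_j)\otimes\id_W).
$$
This is a morphism
$V^{\otimes(n-1)}\otimes W\to V^{\otimes(j-1)}\otimes W\otimes V^{\otimes(n-j)}$,
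natural in $W$. We have $t_j(\be)=F(x_j)$ and $\sum_lt_l(V)=0$. Composing the
last relation with $\id\otimes\,i$, we get
$$
\sum_{l=1}^n(\id_{V^{\otimes(l-1)}}\otimes\,i\otimes\id_{V^{\otimes(n-l)}})\,t_l(Q)=0.
$$
Fix $j$, and extend $q$ by zero on $N$ to a morphism $q':V\to\be$. Apply
$p^{\otimes(j-1)}\otimes q'\otimes p^{\otimes(n-j)}$ to this sum. The terms
with $l\ne j$ vanish, since $pi=0$. By naturality, the remaining term gives
$$
0=(p^{\otimes(j-1)}\otimes q\otimes p^{\otimes(n-j)})\,t_j(Q)
=p^{\otimes(n-1)}\,F(x_j)\,(\id\otimes\,q).
$$
As $\id\otimes\,q$ is an epimorphism, $F(x_j)$ factors through the kernel of
$p^{\otimes(n-1)}$. This kernel is a direct sum of tensor products with a
factor $Q$, so it is projective. By Proposition \ref{crit}, $x_j=0$, as
required.

The last statement holds because $\dim\End(X^{\otimes n})$ is at most the
square of the length of $X^{\otimes n}$.
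\end{proof}

The following consequence is an analog of Matsushima's criterion, valid in any
characteristic.

\begin{corollary}
Let $\cC$ be a braided Frobenius tensor category of moderate growth. A
surjective central functor from $\cC$ to a tensor category maps projective
objects to projective ones if and only if its target is Frobenius.
\end{corollary}

\subsection{Freeness for Hopf algebras}
Recall that a Hopf algebra is co-Frobenius if its category of finite
dimensional comodules is Frobenius. This is the case if it is finite
dimensional or cosemisimple.

\begin{corollary}\label{free}
Let $H\to K$ be a surjection of Hopf algebras, with $K$ co-Frobenius. Assume
that one of the following holds:

{\rm (i)} $H$ satisfies Kesten's condition, and its Hopf coradical is
co-Frobenius;

{\rm (ii)} $H$ satisfies Kesten's condition, and $K$ is coquasitriangular;

{\rm (iii)} $H\to K$ is a morphism of coquasitriangular Hopf algebras.

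\noindent Then $H$ is an injective $K$-comodule. If $K$ is finite dimensional,
then $H$ is a direct sum of copies of the comodule $K$.
\end{corollary}

\begin{proof}
The corestriction functor $F$ is surjective. It is coflat by Proposition
\ref{auto} (ii) and Theorem \ref{coflat} in cases (i) and (ii), and by Theorem
\ref{central} in case (iii). Hence $H$ is injective over $K$.

Let $K$ be finite dimensional. If $H$ is finite dimensional too, the last
statement is the theorem of \cite{NZ}, so assume that it is not. For a finite
dimensional $K$-comodule $M$, consider the cardinal $\mu(M)=\dim\Hom_K(M,H)$.
It is additive on exact sequences, and for simple $L$ it is the multiplicity
of the injective hull of $L$ in $H$. For a finite dimensional $H$-comodule $X$
we have $H\otimes X^*\cong H^{\oplus\dim X}$, whence
$\mu(M\otimes F(X))=\dim X\cdot\mu(M)$.

For any simple $K$-comodules $L,L'$ there is $X$ with
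$L'\le L\otimes L^*\otimes L'\le L\otimes F(X)$, so
$\mu(L')\le\dim X\cdot\mu(L)$. Since some $\mu(L)$ is infinite, all of them
equal the same infinite cardinal $\kappa$. Therefore
$H\cong K^{\oplus\kappa}$.
\end{proof}

{\bf Example.} Condition (i) holds for any Hopf algebra whose coradical is
contained in a finite dimensional Hopf subalgebra $A$. One such Hopf algebra
is the bosonization $T(V)\#A$ of the tensor algebra of a Yetter-Drinfeld
module $V$ over $A$. For $2\le\dim V<\infty$ it has exponential growth and is
not co-Frobenius.

\section{Examples}

In this section $k$ has characteristic zero. Let $\cD_0$ be any nonsemisimple
finite tensor category, and let $Q$ be the direct sum of its indecomposable
projective objects, one from each isomorphism class. Then $Q\cong Q^*$, and
every object of $\cD_0$ is a quotient of a multiple of $Q$. Moreover, any
composition $\be\to Q\otimes Q\to\be$ is zero, since $\be$ is not projective.

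\subsection{Representations of $SL_2$}
Let $V$ be the standard representation of $SL_2$. The category $\Rep(SL_2)$ is
the Karoubian envelope of the Temperley-Lieb category with loop value $-2$.
So to define a tensor functor from it, it suffices to give an object $U$ with
morphisms $\be\to U\otimes U$ and $U\otimes U\to\be$ which satisfy the two
duality axioms and have composition $-2$. This description is used in
\cite{B} and \cite{EO2} to construct fiber functors and module categories.

\begin{proposition}
There is a surjective tensor functor $F:\Rep(SL_2)\to\cD_0$ with
$F(V)=\be\oplus\be\oplus Q$. It does not preserve projective objects, and
$p(F(V))=d_+(V)=2$.
\end{proposition}

\begin{proof}
An isomorphism $Q\cong Q^*$ gives a self-duality of $Q$, whose loop value is
$0$. A symplectic form gives a self-duality of $\be\oplus\be$ with loop value
$-2$. Their direct sum defines $F$, which is exact because its source is
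semisimple. It is surjective because $Q$ is a direct summand of $F(V)$. The
object $\be$ is projective in $\Rep(SL_2)$ but not in $\cD_0$. Finally,
$[V^{\otimes2n}:\be]$ is the $n$-th Catalan number, so $d_+(V)=2$.
\end{proof}

Thus the hypothesis on dimensions cannot be omitted in Theorems \ref{main} and
\ref{coflat}, nor finite index in Corollary \ref{index}. The strict inequality
in Proposition \ref{defect} cannot be replaced by a weak one. Taking $\cD_0$
symmetric, we also see that in Theorem \ref{central} it is not enough for the
two categories to be braided.

\subsection{Deligne's categories}
Let $t\in k\setminus\mathbb Z$, and let $\Rep(GL_t)$ be Deligne's category
(\cite{De2}, Section 10). It is a semisimple symmetric tensor category, freely
generated by an object $V$ of categorical dimension $t$, and
$\End(V^{\otimes n})=kS_n$.

Take $\cD_0$ symmetric, for example the representations of a one dimensional
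odd vector group. The category $\cD=\Rep(GL_t)\boxtimes\cD_0$ is Frobenius and
not semisimple. Since $Q$ has categorical dimension $0$, there is a symmetric
tensor functor
$$
F:\Rep(GL_t)\to\cD,\qquad F(V)=(V\boxtimes\be)\oplus(\be\boxtimes Q).
$$
It is surjective, because $(V^{\otimes a}\otimes V^{*\otimes b})\boxtimes Q$
is a direct summand of $F(V^{\otimes a}\otimes V^{*\otimes b}\otimes V)$. The
projective cover of $\be$ is a direct summand of $F(V)$, and
$\dim\End(V^{\otimes n})=n!$ for all $n$. However, $F(\be)$ is not projective.

Therefore the bound $n!$ in Theorem \ref{central} is optimal. Since
$d_+(Y)=d_+(F(Y))=\infty$ whenever $V$ is a direct summand of $Y$, this
example also shows that finiteness is needed in Definition \ref{pres}.

\end{document}
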